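\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\mathbb A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ww}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ran}{Ran}
\begin{document}

\title[Empirical Hodge Laplacians and Gaussian interpolation]{Empirical Hodge Laplacians: A Short Proof of Spectral Convergence by Gaussian Interpolation}
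\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n\subset\R^d$ be a closed $C^4$ submanifold. L\^e constructed an empirical Hodge Laplacian from $m$ uniform random points of $M^n$, and proved that its spectral cluster near zero recovers the Betti numbers and the harmonic forms. We give a short, self-contained proof of this theorem. A discrete form is interpolated by its Gaussian weighted mean. The derivative of this mean is a covariance, so the Cauchy--Schwarz inequality bounds its Dirichlet energy by the graph energy, with the sharp constant. The min--max principle then gives the result. The only probabilistic input is Bernstein's inequality for kernel moments of degree at most four. The proof yields rates, and it applies in every dimension $n\ge1$ to all bandwidths $t\to0$ with $mt^{n/2}/\log m\to\infty$.
\end{abstract}

\keywords{Hodge Laplacian, harmonic form, graph Laplacian, spectral convergence, manifold learning}
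\subjclass[2020]{Primary: 62R40; Secondary: 58A14, 58J50}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Since the work of Belkin and Niyogi \cite{BN}, a basic question in manifold learning has been whether a matrix built from random points of a manifold approximates the spectrum of a geometric operator. There are now many such results for the Laplace--Beltrami operator \cite{GGHS,CGT,CW,Wahl}, and there are analogues for connection Laplacians \cite{SW17,BIKL}. For differential forms, a simplicial construction is studied in \cite{LWZ}, and an extrinsic one was introduced by L\^e \cite{Le}.

L\^e's operator $\wh\Delta^k_{t,S_m}$ combines a Gaussian graph Laplacian with estimators of the tangent spaces and of the second fundamental form. The main result about it is \cite[Theorem 4.17]{Le}, on the convergence of the empirical harmonic cluster. It concerns a closed, connected, orientable $C^4$ submanifold of dimension $n\ge3$, a uniform sample $S_m$ of size $m$, and the bandwidth $t=m^{-1/(2n)}$. It states that, with probability tending to $1$, exactly $b_k$ eigenvalues lie near zero, where $b_k$ is the Betti number. It also states that their eigenspace approaches the restriction of the harmonic $k$-forms to the sample.

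The proof in \cite{Le} has two main parts. The first is uniform consistency of the operator, which uses derivative estimates for the empirical projections and concentration for VC classes. The second is compact Mosco convergence, which uses the optimal transport and interpolation estimates of \cite{GGHS}. The conclusion then comes from the spectral theory of \cite{KS}.

We prove the theorem for the same operator without these tools. Let $n\ge1$, and let $t=t_m$ be any bandwidths for which
\begin{equation}\label{eq:eps}
\eps\coloneqq\sqrt t+\sqrt{\frac{\log m}{m\,t^{n/2}}}\longrightarrow0 .
\end{equation}
We show that, with probability at least $1-m^{-2}$ for large $m$, each fixed eigenvalue is recovered with error $O(\eps)$, and the harmonic space with error $O(\sqrt\eps)$; see Theorem~\ref{thm:main}. The choice $t=m^{-1/(2n)}$ gives $\eps=O(m^{-1/(4n)})$. Connectedness and orientability are not needed.

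The difficult direction is the lower bound for the empirical eigenvalues. It requires turning arbitrary data $v_j$ at the points $x_j$ into a function with essentially no more energy. We take
\[
f(x)=\sum_jw_j(x)v_j,\qquad w_j(x)\propto e^{-|x-x_j|^2/(2t)},\qquad \sum_jw_j(x)=1 .
\]
The derivative of $f$ is $t^{-1}$ times the covariance of $x_j$ and $v_j$ under the weights $w_j(x)$. Hence $|Df|^2$ is at most about $t^{-1}$ times the variance of $v_j$. This variance equals $\frac12\sum w_iw_j|v_i-v_j|^2$, and the integral of $w_iw_j$ is bounded by the edge weight of the graph, up to a factor $1+O(\eps)$. The other direction is a first-order Taylor expansion. Since we compare only energies, we never differentiate the estimated tangent spaces.

Several ingredients come from earlier work. The comparison of spectra by a discretization map, an interpolation map and min--max follows Burago, Ivanov and Kurylev \cite{BIK}. The function $f$ is the Nadaraya--Watson estimator \cite{Nad,Wat}. Normalized averages of sample values, with compactly supported kernels, serve as interpolation maps in \cite{Aino,Inagaki}. The closest scalar argument is that of Cheng and Wu \cite{CW}, who also avoid transport by exploiting the Gaussian kernel. They interpolate with the intrinsic heat kernel, obtain a crude lower bound from its short-time asymptotics, and improve it by a bootstrap based on pointwise consistency. Our bound of a gradient by a variance is a discrete form of the reverse Poincar\'e inequality for the heat semigroup \cite[Section 4.7]{BGL}. Applied to the sample weights, it gives the sharp constant in one step. Tangent estimation by local PCA is analyzed in \cite{SW12,AL}. The estimators, the identity in Lemma~\ref{lem:ambient} and the final polar decomposition are taken from \cite{Le}; we prove all that we need about them.

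Section~\ref{sec:pre} fixes notation and evaluates two Gaussian integrals. Section~\ref{sec:energy} writes the Hodge energy in ambient terms. Section~\ref{sec:emp} defines the empirical operator and proves the theorem, and Section~\ref{sec:fin} contains final remarks. The one probabilistic estimate is proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Throughout, $M=M^n\subset\R^d$ is a closed $C^4$ submanifold, $n\ge1$, and $0\le k\le n$. We put $V=\vol(M)$ and $\mu=\vol/V$. Euclidean norms of vectors and tensors are written $|\cdot|$, and the $L^2(\mu)$-norm is written $\|\cdot\|$. Constants $C$, and those implied by $O(\cdot)$, depend only on $M$, $k$ and the cutoff fixed in Section~\ref{sec:emp}, unless we say otherwise.

Let $\Pi_p$ be the orthogonal projection of $\R^d$ onto $T_pM$, and let $\Pi_p^\perp=1-\Pi_p$. For a vector-valued function $F$ on $M$ and $\xi\in\R^d$, set $D_\xi F(p)=dF_p(\Pi_p\xi)$. Set also $|DF|^2=\sum_a|D_{e_a}F|^2$, where $(e_a)$ is an orthonormal basis of $\R^d$. The second fundamental form, extended by zero to normal vectors, is
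\begin{equation}\label{eq:B}
B_p(\xi,\zeta)=\Pi_p^\perp\,D_\xi\Pi(p)\,\Pi_p\zeta .
\end{equation}
The map $\Pi$ is $C^3$, and $B$ is $C^2$.

By compactness there is $r>0$ with the following property. For each $p\in M$, the set $\{y\in M:|y-p|<r\}$ is a graph $y=p+\xi+\psi_p(\xi)$ over a domain in $T_pM$ containing $\{|\xi|<r/2\}$. Here $\psi_p$ takes normal values, and uniformly in $p$,
\begin{equation}\label{eq:graph}
\psi_p(\xi)=\tfrac12B_p(\xi,\xi)+O(|\xi|^3),\qquad d\vol=\bigl(1+O(|\xi|^2)\bigr)\,d\xi .
\end{equation}
Consequently, for all $p,y\in M$ and $F\in C^2(M)$,
\begin{align}
\Pi_p^\perp(y-p)&=\tfrac12B_p(y-p,y-p)+O(|y-p|^3),\label{eq:normal}\\
F(y)-F(p)&=D_{y-p}F(p)+O(\|F\|_{C^2}|y-p|^2).\label{eq:taylor}
\end{align}
For $|y-p|\ge r$ these hold because all terms are bounded. In the same way, $C^1$ functions on $M$ are Lipschitz for the Euclidean distance.

For $x,y\in\R^d$ and $s>0$, let $\Phi_s(x,y)=(4\pi s)^{-n/2}e^{-|x-y|^2/(4s)}$. The parallelogram law gives
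\begin{equation}\label{eq:midpoint}
\Phi_{t/2}(x,y)\,\Phi_{t/2}(x,y')=\Phi_t(y,y')\,\Phi_{t/4}\Bigl(x,\frac{y+y'}2\Bigr).
\end{equation}

\begin{lemma}[\bf Gaussian integrals]\label{lem:gauss}
Let $0<h,s\le1$.

{\rm(a)} If $g\in C^1(\R^d)$ and $|g(z)|+|\nabla g(z)|\le Ae^{-|z|^2/4}$, then for all $p\in M$,
\[
h^{-n}\int_Mg\Bigl(\frac{y-p}h\Bigr)\,d\vol(y)=\int_{T_pM}g(\zeta)\,d\zeta+O(Ah).
\]

{\rm(b)} For every $c\in\R^d$, we have $\int_M\Phi_s(y,c)\,d\vol(y)\le1+Cs$.
\end{lemma}

\begin{proof}
(a) The regions $|y-p|\ge r$ on the left and $|\zeta|\ge r/(2h)$ on the right contribute $O(Ah)$. On the graph, substitute $\xi=h\zeta$. Then $(y-p)/h$ differs from $\zeta$ by a normal vector of length $O(h|\zeta|^2)$, and every point of the segment between them has norm at least $|\zeta|$. So the integrand, including the Jacobian, is $g(\zeta)+O(Ah|\zeta|^2e^{-|\zeta|^2/4})$.

(b) Let $p\in M$ be a point nearest to $c$. Then $|y-c|\ge|y-p|/2$ for $y\in M$, so the region $|y-p|\ge r$ contributes $O(s)$. Since $c-p$ is normal at $p$, on the graph we have $|y-c|\ge|\Pi_p(y-c)|=|\xi|$. Thus the graph contributes at most
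\[
\int_{T_pM}(4\pi s)^{-n/2}e^{-|\xi|^2/(4s)}(1+C|\xi|^2)\,d\xi=1+O(s).\qedhere
\]
\end{proof}

\section{The Hodge energy in ambient terms}\label{sec:energy}

Put $P_p=\Lambda^k\Pi_p$. Using the metric, we regard a $k$-form as a function $\om:M\to\Lambda^k\R^d$ with $P\om=\om$. Let $\Delta^k$ be the Hodge Laplacian, and put $q(\om)=\int_M\la\Delta^k\om,\om\ra\,d\mu\ge0$ for $C^2$ forms $\om$. We write $0\le\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $\Delta^k$, with multiplicity.

The eigenforms are $C^2$. Indeed, in a chart $\Delta^k$ has scalar principal part and $C^1$ coefficients, so interior $L^p$ and Schauder regularity \cite{GT} apply to each component. Thus $\lambda_l$ is the minimum, over $l$-dimensional spaces of $C^2$ forms, of the maximum of $q(\om)/\|\om\|^2$.

Let $\iota_a$ be contraction with $e_a$, so that $\iota_a^*=e_a\wedge{}$. For a symmetric bilinear map $\beta:\R^d\times\R^d\to\R^d$, put
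\[
\beta_{ab}=\beta(e_a,e_b),\qquad R_{abcl}=\la\beta_{al},\beta_{bc}\ra-\la\beta_{ac},\beta_{bl}\ra .
\]
Define endomorphisms of $\Lambda^k\R^d$ by
\begin{gather*}
\Ww(\beta)=\sum_{a,b,c}\la\beta_{aa},\beta_{bc}\ra\,\iota_b^*\iota_c,\qquad
\Rr^{(1)}(\beta)=\sum_{a,b,c}R_{abac}\,\iota_b^*\iota_c,\\
\Rr(\beta)=\sum_{a,b,c,l}R_{abcl}\,\iota_a^*\iota_b\iota_l^*\iota_c,\qquad
Z(\beta)=\Ww(\beta)+\Rr^{(1)}(\beta)+\Rr(\beta).
\end{gather*}
They are quadratic polynomials in $\beta$, independent of the orthonormal basis. They are symmetric, because $\beta_{bc}=\beta_{cb}$ and $R_{abcl}=R_{clab}$. Suppose that $\beta$ vanishes whenever an argument is orthogonal to a subspace $T$. Then the sums may be taken over an orthonormal basis of $T$, and $Z(\beta)$ preserves $\Lambda^kT$. We write $Z_p=Z(B_p)$.

\begin{lemma}[\bf Ambient form of the Hodge energy]\label{lem:ambient}
For every $C^2$ form $\om$,
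\[
q(\om)=\int_M\bigl(|D\om|^2-\la Z\om,\om\ra\bigr)\,d\mu .
\]
\end{lemma}

\begin{proof}
For $\beta=B$, the Gauss equation says that $R_{abcl}$ is the curvature tensor of $M$. The Weitzenb\"ock formula \cite[Theorem 4.3.3]{Jost} therefore reads $\Delta^k=\nabla^*\nabla-\Rr(B)$. In an orthonormal tangent basis, the Gauss formula gives the orthogonal decomposition $D_{e_a}\om=\nabla_{e_a}\om+\sum_cB_{ac}\wedge\iota_c\om$. Hence
\[
|D\om|^2-|\nabla\om|^2=\sum_{a,b,c}\la B_{ab},B_{ac}\ra\la\iota_b\om,\iota_c\om\ra
=\bigl\la\bigl(\Ww(B)+\Rr^{(1)}(B)\bigr)\om,\om\bigr\ra .\qedhere
\]
\end{proof}

\begin{lemma}[\bf Projection onto forms]\label{lem:proj}
Let $f\in C^2(M,\Lambda^k\R^d)$, $\om=Pf$ and $\nu=f-\om$. Then
\[
\|D\om\|^2\le\|Df\|^2+C\bigl(\|Df\|+\|f\|\bigr)\|\nu\| .
\]
\end{lemma}

\begin{proof}
Let the scalar Laplacian $\Delta^0$ act on components. Expanding $\|D\om+D\nu\|^2$ and integrating by parts gives
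\[
\|Df\|^2\ge\|D\om\|^2+2\int_M\la\Delta^0\om,\nu\ra\,d\mu .
\]
By the product rule, $\Delta^0\om=P\Delta^0f+O(|Df|+|f|)$, and $P\Delta^0f$ is orthogonal to $\nu$.
\end{proof}

\section{The empirical operator and its spectral convergence}\label{sec:emp}

Let $S_m=(x_1,\dots,x_m)$ be independent points with law $\mu$. We assume that $t=t_m$ satisfies \eqref{eq:eps} and that $m$ is sufficiently large.

\subsection{The empirical Hodge Laplacian}

Fix $\delta>0$ and a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Put $K_t(x,y)=\Phi_t(x,y)\chi(|x-y|/\delta)$. Then
\begin{equation}\label{eq:cutoff}
0\le\Phi_t-K_t\le(4\pi t)^{-n/2}e^{-\delta^2/(16t)}\le Ct^3 .
\end{equation}
For $p\in M$ and any family $(F_j)_{j=1}^m$ of scalars or tensors, we write
\[
h=\sqrt{2t},\qquad z_j=\frac{x_j-p}h,\qquad \Av_p[F_j]=\frac Vm\sum_{j=1}^mK_t(p,x_j)F_j .
\]
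Note that $h=O(\eps)$.

Let $\wh\Pi_p$ be the orthogonal projection onto the span of the top $n$ eigenvectors of $\Av_p[z_jz_j^\top]$, with ties broken by any fixed rule. Let $\wh B_p$ be the symmetrization of the bilinear map
\begin{equation}\label{eq:Bhat}
\wh b_p(\xi,\zeta)=h^{-1}\,\wh\Pi_p^\perp\,\Av_p\bigl[\la z_j,\wh\Pi_p\xi\ra\,\wh\Pi_{x_j}\bigr]\,\wh\Pi_p\zeta .
\end{equation}
Set $\wh P_p=\Lambda^k\wh\Pi_p$ and $\wh Z_p=Z(\wh B_p)$. The space of discrete forms and its inner product are
\[
\Hh_{m,k}=\bigoplus_{i=1}^m\Ran\wh P_{x_i},\qquad \la v,v'\ra_m=\frac1m\sum_i\la v_i,v'_i\ra .
\]
The restriction of a form $\om$ is $R_m^k\om=(\wh P_{x_i}\om(x_i))_i$. The empirical Hodge Laplacian on $\Hh_{m,k}$ is
\[
(\wh\Delta^k_{t,S_m}v)_i=\frac V{mt}\sum_jK_t(x_i,x_j)\bigl(v_i-\wh P_{x_i}v_j\bigr)-\wh Z_{x_i}v_i .
\]
This is the operator of \cite[Section 4]{Le}. There the three terms of $\wh Z_p$ are written as sums over an orthonormal basis of $\Ran\wh\Pi_p$, which gives the same result by Section~\ref{sec:energy}.

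Since $\la\wh P_{x_i}v_j,v_i'\ra=\la v_j,v_i'\ra$ and $K_t$, $\wh Z_{x_i}$ are symmetric, the operator is self-adjoint. Its quadratic form is
\begin{gather*}
q_m(v)=\Ee(v)-\frac1m\sum_i\la\wh Z_{x_i}v_i,v_i\ra,\\
\Ee(v)\coloneqq\frac V{2tm^2}\sum_{i,j}K_t(x_i,x_j)|v_i-v_j|^2 .
\end{gather*}
We denote its eigenvalues by $\wh\lambda_1\le\wh\lambda_2\le\cdots$.

\subsection{Kernel moments and the geometric estimators}

\begin{proposition}[\bf Kernel moments]\label{prop:moments}
Let $G$ be a standard Gaussian vector in $\R^d$. There is an event $\Gg_m$ of probability at least $1-m^{-2}$ on which
\[
\frac Vm\sum_j\Phi_s(p,x_j)\,F\Bigl(\frac{x_j-p}{\sqrt{2s}}\Bigr)=\E F(\Pi_pG)+O(\eps)
\]
for all $p\in M$, both $s\in\{t,t/2\}$, and all monomials $F$ on $\R^d$ of degree at most $4$.
\end{proposition}

This follows from Lemma~\ref{lem:gauss}(a) and Bernstein's inequality; see Appendix~\ref{sec:app}. From now on we fix a sample in $\Gg_m$, and the argument is deterministic. Take $s=t$, and use \eqref{eq:cutoff} and $|z_j|\le C/h$ to insert the cutoff. We obtain
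\begin{equation}\label{eq:moments}
\Av_p[z_jz_j^\top]=\Pi_p+O(\eps),\qquad \Av_p[z_j^{\otimes3}]=O(\eps),\qquad \Av_p[1+|z_j|^4]\le C .
\end{equation}

\begin{lemma}[\bf Accuracy of the estimators]\label{lem:estimators}
Uniformly on $M$,
\[
\wh\Pi=\Pi+O(h\eps),\quad \wh P=P+O(h\eps),\quad \wh B=B+O(\eps),\quad \wh Z=Z+O(\eps).
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\Av_p[z_jz_j^\top]$. By \eqref{eq:moments}, its top $n$ eigenvalues exceed $1/2$. By \eqref{eq:normal}, $\Pi_p^\perp z_j=\frac h2B_p(z_j,z_j)+O(h^2|z_j|^3)$. The third moments are $O(\eps)$, so $\Pi_p^\perp\Sigma=O(h\eps)$. Thus the top $n$ orthonormal eigenvectors $\wh e_a$ satisfy $|\Pi_p^\perp\wh e_a|\le2|\Pi_p^\perp\Sigma\wh e_a|=O(h\eps)$. The first estimate follows, because
\[
|\wh\Pi_p-\Pi_p|^2=2n-2\operatorname{tr}(\Pi_p\wh\Pi_p)=2\sum_{a=1}^n|\Pi_p^\perp\wh e_a|^2 .
\]

Next, suppose that $\|F\|_{C^2}\le C$ and that $\wh F=F+O(h\eps)$ on $M$. Then \eqref{eq:taylor} gives
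\begin{equation}\label{eq:quotient}
h^{-1}\bigl(\wh F(x_j)-\wh F(p)\bigr)=D_{z_j}F(p)+O\bigl(\eps(1+|z_j|^2)\bigr).
\end{equation}
Since $\wh\Pi_p^\perp\wh\Pi_p=0$, we may replace $\wh\Pi_{x_j}$ by $\wh\Pi_{x_j}-\wh\Pi_p$ in \eqref{eq:Bhat}. Apply \eqref{eq:quotient} with $F=\Pi$, then \eqref{eq:moments} and \eqref{eq:B}. For unit vectors $\xi,\zeta$, this gives
\[
\wh b_p(\xi,\zeta)=\Pi_p^\perp\,\Av_p\bigl[\la z_j,\Pi_p\xi\ra D_{z_j}\Pi(p)\bigr]\,\Pi_p\zeta+O(\eps)=B_p(\xi,\zeta)+O(\eps).
\]
Symmetrizing gives the estimate for $\wh B$. Finally, $\wh P$ and $\wh Z$ are polynomials in $\wh\Pi$ and $\wh B$.
\end{proof}

\subsection{Interpolation and restriction}

For $x\in M$, define weights with sum $1$ by
\[
w_j(x)=\frac{\Phi_{t/2}(x,x_j)}{\sum_i\Phi_{t/2}(x,x_i)} .
\]
They have three properties:
\begin{align}
\sum_jw_j(x)\la x_j-x,\xi\ra^2&\le(1+C\eps)\,t\,|\xi|^2\qquad(\xi\in\R^d),\label{eq:w1}\\
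\int_Mw_j\,d\mu&=\frac{1+O(\eps)}m,\label{eq:w2}\\
\int_Mw_iw_j\,d\mu&\le(1+C\eps)\frac V{m^2}\,\Phi_t(x_i,x_j).\label{eq:w3}
\end{align}
Indeed, Proposition~\ref{prop:moments} with $s=t/2$ and $F=1$ shows that
\[
w_j(x)=(1+O(\eps))\frac Vm\Phi_{t/2}(x,x_j).
\]
Then \eqref{eq:w1} is the same proposition in degree two, \eqref{eq:w2} is Lemma~\ref{lem:gauss}(a), and \eqref{eq:w3} is \eqref{eq:midpoint} together with Lemma~\ref{lem:gauss}(b). In particular, \eqref{eq:w1} implies
\begin{equation}\label{eq:w4}
\sum_jw_j(x)\bigl(\eps+|x_j-x|\bigr)^2\le C\eps^2 .
\end{equation}

\begin{proposition}[\bf Interpolation]\label{prop:interp}
For $v\in\Hh_{m,k}$, define a $C^2$ form by $Iv=P\sum_jw_jv_j$, and put $N=\Ee(v)+\|v\|_m^2$. Then
\[
\|Iv\|^2=\|v\|_m^2+O(\eps N),\qquad q(Iv)\le q_m(v)+C\eps N .
\]
\end{proposition}

\begin{proof}
Put $f=\sum_jw_jv_j$, $\om=Pf=Iv$ and $\nu=f-\om$. Define functions $\sigma,\tau\ge0$ on $M$ by
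\begin{gather*}
\sigma^2=\sum_jw_j|v_j-f|^2=\frac12\sum_{i,j}w_iw_j|v_i-v_j|^2,\\
\tau^2=\sum_jw_j|v_j|^2=|\om|^2+|\nu|^2+\sigma^2 .
\end{gather*}

\smallskip\noindent
\underline{Step 1.} {\it The energy of $f$.}
Differentiating the weights gives, for $\xi\in T_xM$,
\[
D_\xi f(x)=\frac1t\sum_jw_j(x)\la x_j-x,\xi\ra\bigl(v_j-f(x)\bigr).
\]
For each scalar component of $f$, take the unit vector $\xi$ in the direction of its gradient, and apply the Cauchy--Schwarz inequality and \eqref{eq:w1}. Summing over the components gives
\[
|Df|^2\le(1+C\eps)\,\sigma^2/t .
\]
By \eqref{eq:w3} and \eqref{eq:cutoff}, $\|\sigma\|^2\le(1+C\eps)\,t\,\Ee(v)+Ct^3\|v\|_m^2$. Hence
\begin{equation}\label{eq:key}
\|Df\|^2\le\Ee(v)+C\eps N,\qquad \|\sigma\|^2\le C\eps^2N .
\end{equation}

\smallskip\noindent
\underline{Step 2.} {\it The normal part.}
Since $v_j=\wh P_{x_j}v_j$, we have $\nu(x)=\sum_jw_j(x)(\wh P_{x_j}-P_x)v_j$. By Lemma~\ref{lem:estimators}, $|\wh P_{x_j}-P_x|\le C(\eps+|x_j-x|)$. So \eqref{eq:w4} gives $|\nu|\le C\eps\tau$. By \eqref{eq:w2}, $\|\tau\|^2=(1+O(\eps))\|v\|_m^2$. The first assertion now follows by integrating $|\om|^2=\tau^2-|\nu|^2-\sigma^2$. Also, Lemma~\ref{lem:proj}, \eqref{eq:key} and $|f|\le\tau$ give
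\begin{equation}\label{eq:Dom}
\|D\om\|^2\le\Ee(v)+C\eps N .
\end{equation}

\smallskip\noindent
\underline{Step 3.} {\it The potential.}
At each $x\in M$,
\[
\la\wh Z_{x_j}v_j,v_j\ra-\la Z_x\om,\om\ra
=\la\wh Z_{x_j}(v_j-\om),v_j+\om\ra+\la(\wh Z_{x_j}-Z_x)\om,\om\ra .
\]
Average this with the weights $w_j(x)$. We have $\sum_jw_j|v_j-\om|^2=\sigma^2+|\nu|^2$ and $|\wh Z_{x_j}-Z_x|\le C(\eps+|x_j-x|)$. So, by the Cauchy--Schwarz inequality and \eqref{eq:w4}, the right side averages to $O(\sigma\tau+\eps\tau^2)$. Integrating over $M$, and using \eqref{eq:w2} and \eqref{eq:key}, we get
\[
\frac1m\sum_j\la\wh Z_{x_j}v_j,v_j\ra=\int_M\la Z\om,\om\ra\,d\mu+O(\eps N).
\]
Together with \eqref{eq:Dom} and Lemma~\ref{lem:ambient}, this proves the second assertion.
\end{proof}

\begin{proposition}[\bf Restriction]\label{prop:restr}
For every $C^2$ form $\om$,
\[
\|R_m^k\om\|_m^2=\|\om\|^2+O(\eps\|\om\|_{C^2}^2),\qquad q_m(R_m^k\om)=q(\om)+O(\eps\|\om\|_{C^2}^2).
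\]
\end{proposition}

\begin{proof}
Assume $\|\om\|_{C^2}=1$, and put $\wh\om=\wh P\om=\om+O(h\eps)$. By \eqref{eq:quotient} and \eqref{eq:moments},
\[
\Ee(R_m^k\om)=\frac1m\sum_i\Av_{x_i}\bigl[h^{-2}|\wh\om(x_j)-\wh\om(x_i)|^2\bigr]=\frac1m\sum_i|D\om(x_i)|^2+O(\eps).
\]
By Lemma~\ref{lem:estimators}, therefore, $\|R_m^k\om\|_m^2$ and $q_m(R_m^k\om)$ are within $O(\eps)$ of the sample means of $\varphi=|\om|^2$ and $\varphi=|D\om|^2-\la Z\om,\om\ra$, respectively. Both functions have bounded $C^1$-norm, so \eqref{eq:w2} and \eqref{eq:w4} give
\[
\frac1m\sum_j\varphi(x_j)=\int_M\sum_jw_j\,\varphi(x_j)\,d\mu+O(\eps)=\int_M\varphi\,d\mu+O(\eps).
\]
Now apply Lemma~\ref{lem:ambient}.
\end{proof}

\subsection{The harmonic cluster}

Let $\Hh^k(M)=\ker\Delta^k$ and $b_k=\dim\Hh^k(M)$. Let $\eta_k=\lambda_{b_k+1}/2$ be half of the first positive eigenvalue. Denote by $Q_m^k$ the spectral projection of $\wh\Delta^k_{t,S_m}$ for the interval $(-\eta_k,\eta_k)$.

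\begin{theorem}[\bf Convergence of the eigenvalues and of the harmonic cluster]\label{thm:main}
Let $M^n\subset\R^d$ be a closed $C^4$ submanifold, $n\ge1$, and let $0\le k\le n$. Let $t=t_m$ satisfy \eqref{eq:eps}; for example, $t=m^{-1/(2n)}$. Fix $l\ge1$. For all sufficiently large $m$, the following hold on the event $\Gg_m$, which has probability at least $1-m^{-2}$.
\begin{enumerate}
\item $|\wh\lambda_l-\lambda_l|\le C_l\,\eps$, where $C_l$ may also depend on $l$.
\item The interval $(-\eta_k,\eta_k)$ contains exactly $b_k$ eigenvalues of $\wh\Delta^k_{t,S_m}$, counted with multiplicity. In particular, $\dim\Ran Q_m^k=b_k$.
\item There is a linear isometry $U_m^k$ from $(\Hh^k(M),\|\cdot\|)$ onto $(\Ran Q_m^k,\|\cdot\|_m)$ such that
\[
\|U_m^k\om-R_m^k\om\|_m\le C\sqrt\eps\,\|\om\|\qquad\text{for all }\om\in\Hh^k(M).
\]
\end{enumerate}
\end{theorem}

Assertions (2) and (3) with $t=m^{-1/(2n)}$ contain \cite[Theorem 4.17]{Le}. If (2) holds for a sample outside $\Gg_m$, choose any isometry there; this does not affect convergence in probability.

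\begin{proof}
\underline{Step 1.} {\it Eigenvalues.}
In this step, constants may depend on $l$. The unit forms $\om$ in the span of the first $l$ eigenforms have bounded $C^2$-norm. By Proposition~\ref{prop:restr}, they satisfy
\[
\|R_m^k\om\|_m^2=1+O(\eps),\qquad q_m(R_m^k\om)\le\lambda_l+C\eps .
\]
So $R_m^k$ is injective on this span, and min--max gives $\wh\lambda_l\le\lambda_l+C\eps$.

Now let $v$ be a unit vector in the span of the first $l$ empirical eigenvectors. Then $q_m(v)\le\wh\lambda_l\le C$. Since $\wh Z$ is bounded, also $\Ee(v)\le C$. By Proposition~\ref{prop:interp},
\[
\|Iv\|^2=1+O(\eps),\qquad 0\le q(Iv)\le\wh\lambda_l+C\eps .
\]
So $I$ is injective on this span, and min--max gives $\lambda_l\le\wh\lambda_l+C\eps$. This proves (1).

Apply (1) to the indices $1,\dots,b_k+1$. The first $b_k$ empirical eigenvalues are $O(\eps)$, and $\wh\lambda_{b_k+1}=2\eta_k+O(\eps)$. This proves (2).

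\smallskip\noindent
\underline{Step 2.} {\it Eigenspaces.}
We may assume $b_k\ge1$. Let $\om$ be a unit harmonic form, and put $v=R_m^k\om$. By Proposition~\ref{prop:restr} and Step 1, $\|v\|_m^2=1+O(\eps)$ and
\[
C\eps\ge q_m(v)\ge\wh\lambda_1\|Q_m^kv\|_m^2+\eta_k\|v-Q_m^kv\|_m^2 .
\]
Since $\wh\lambda_1=O(\eps)$, we get $\|v-Q_m^kv\|_m^2=O(\eps)$, and hence $\|Q_m^kv\|_m^2=1+O(\eps)$.

Thus the map $J=Q_m^kR_m^k$ on $\Hh^k(M)$ satisfies $J=R_m^k+O(\sqrt\eps)$ and $J^*J=1+O(\eps)$ in operator norm. Then $U_m^k=J(J^*J)^{-1/2}$ is an isometry into $\Ran Q_m^k$, and it is onto by (2). Finally, $U_m^k=J+O(\eps)$, which proves (3).
\end{proof}

\section{Final remarks}\label{sec:fin}

\begin{remark}[\bf Why no derivative of $\wh\Pi$ is needed]
The energy contains only first difference quotients at scale $h$. An error $o(h)$ in the tangent spaces is therefore invisible to it, however rough the error is; this is the content of \eqref{eq:quotient}. The operator itself divides by $h^2$, which is the order of that error when $t=m^{-1/(2n)}$. This is why the uniform consistency theorem of \cite{Le} calls for finer estimates. We neither use nor reprove that theorem, the Mosco convergence, or the results on Pontryagin forms in \cite{Le}.
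\end{remark}

\begin{remark}[\bf Rates]
For $t=m^{-1/(2n)}$, Theorem~\ref{thm:main} gives the rate $m^{-1/(4n)}$ for the eigenvalues and $m^{-1/(8n)}$ for the harmonic space. We do not claim that these are optimal. For $k=0$ and smooth $M$, faster rates are proved in \cite{CW} under a stronger lower bound on $t$.
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:moments}}\label{sec:app}

We use Bernstein's inequality \cite[Section 2.8]{BLM} in the following form. If $X_1,\dots,X_m$ are i.i.d., $|X_j|\le b$ and $\E X_j^2\le b$, then for $0<a\le1$,
\[
\mathbb P\Bigl(\Bigl|\frac1m\sum_jX_j-\E X_1\Bigr|>a\Bigr)\le2\exp\Bigl(-\frac{ma^2}{4b}\Bigr).
\]

Fix $s$ and $F$. In this appendix put $h=\sqrt{2s}$, and let
\[
g(z)=(2\pi)^{-n/2}F(z)e^{-|z|^2/2},\qquad X_j(p)=Vh^{-n}g\Bigl(\frac{x_j-p}h\Bigr).
\]
The sum to be estimated is $\frac1m\sum_jX_j(p)$. Lemma~\ref{lem:gauss}(a), applied to $g$ and to $g^2$, gives
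\[
\E X_j(p)=\E F(\Pi_pG)+O(h),\qquad \E X_j(p)^2\le Ch^{-n}.
\]
Also $|X_j(p)|\le Ch^{-n}$, and $mh^n\eps^2\ge\log m$ by \eqref{eq:eps}. Fix $L\ge1$. For large $m$ we have $L\eps\le1$, and Bernstein's inequality gives, for each $p$,
\[
\mathbb P\Bigl(\Bigl|\frac1m\sum_jX_j(p)-\E X_1(p)\Bigr|>L\eps\Bigr)\le2m^{-L^2/C}.
\]

Choose an $h^{n+2}$-net of $M$ with at most $Ch^{-n(n+2)}\le Cm^{n+2}$ points. Take a union bound over the net and the finitely many pairs $(s,F)$. If $L$ is a large enough constant, then with probability at least $1-m^{-2}$ all these deviations are at most $L\eps$. Let $\Gg_m$ be this event. The functions $X_j$ and $\E X_j$ are $Ch^{-n-1}$-Lipschitz in $p$. So passing from the net to an arbitrary point of $M$ adds only $O(h)=O(\eps)$. \qed

\end{document}
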